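\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin = 3 cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{On abelian $\ell$-towers of random multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime number $\ell$. Along an abelian $\ell$-tower of multigraphs, the power of $\ell$ dividing the number of spanning trees is governed by two Iwasawa invariants $\mu$ and $\lambda$. We determine the limiting distribution of these invariants, and of the Iwasawa module itself, for a random tower above a large random graph. The base may be an Erd\H{o}s--R\'enyi graph or a random regular graph of fixed degree $d\ge 3$ (with $d$ odd if $\ell=2$). With probability tending to one, $\mu$ vanishes and the characteristic polynomial has simple roots. The module is distributed like the unipotent part of a Haar random $\ell$-adic matrix in an odd symplectic group. Quadratic twists give the ordinary symplectic group, and twists of higher order obey exactly the law that Ellenberg, Jain and Venkatesh conjectured for number fields.
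\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{V,MV2,MV3} and \cite{Gonet}, Iwasawa's class number formula was carried over to graph theory. Labelling the edges of a multigraph $X$ by $\ell$-adic integers, called voltages, produces a tower of covers with groups $\Z/\ell^k\Z$. If these covers are connected and the $k$-th one has $\kappa_k$ spanning trees, then
\begin{equation}\label{iwasawa}
{\rm ord}_\ell(\kappa_k)=\mu\ell^k+\lambda k+\nu
\end{equation}
for all large $k$. Arbitrary $\ell$-adic voltages were first treated by McGown and Valli\`eres in \cite{MV2}, for bouquets. Once they are allowed, the towers above $X$ form a compact family with a Haar measure, and one can ask what $\mu$ and $\lambda$ usually are.

For cyclotomic $\Z_\ell$-extensions of number fields there is a conjectural answer. The invariant $\mu$ should vanish, and the characteristic polynomial should behave like that of a random $\ell$-adic matrix. In particular, Ellenberg, Jain and Venkatesh \cite{EJV} conjectured that, among imaginary quadratic fields in which an odd prime $\ell$ does not split, those with $\lambda=r$ have density
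\begin{equation}\label{ejv}
\ell^{-r}\prod_{i>r}(1-\ell^{-i}).
\end{equation}
For multigraphs, the statistical question was raised by Dion, Lei, Ray and Valli\`eres \cite{DLRV}, who studied special families of bases such as bouquets and complete graphs. More recently, Kataoka \cite{Kataoka} constructed towers with prescribed invariants, and $\lambda$-invariants above supersingular isogeny graphs were studied in \cite{AMMT}. To our knowledge, no limiting law was known for a random base.

Here we find this law for Erd\H{o}s--R\'enyi graphs and for random $d$-regular graphs with $d\ge3$ (see Theorem \ref{main}). As the number of vertices grows, the probability that $\mu=0$ tends to $1$, and the probability that $\lambda=2r+1$ tends to
\begin{equation}\label{splaw}
\ell^{-r}\prod_{i=1}^{r}(1-\ell^{-2i})^{-1}\prod_{i=1}^{\infty}(1-\ell^{1-2i}).
\end{equation}
More precisely, the whole Iwasawa module converges in distribution to the unipotent part of a Haar random element of the odd symplectic group $\Sp_{2g+1}(\Z_\ell)$, with $g\to\infty$. We also treat twists by characters of order dividing $\ell-1$, which are the analogues of the eigenspaces attached to the $\ell$-th cyclotomic field. The quadratic character leads to $\Sp_{2g}(\Z_\ell)$. Characters of higher order lead to $\GL_g(\Z_\ell)$, and their $\lambda$-invariants follow (\ref{ejv}). Our theorem does not cover regular graphs of even degree when $\ell=2$. In that case the Jacobian of the base is already known to have an exceptional distribution \cite{Meszaros}.

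The closest earlier results concern the Jacobian of the base alone. Its distribution was found by Wood \cite{Wood} for dense random graphs and by M\'esz\'aros \cite{Meszaros} for regular ones; see also \cite{Lee} for random Hermitian matrices. We follow Wood in counting surjections onto a fixed finite object. For regular graphs, the use of an entropy inequality together with a local limit theorem goes back to \cite{Meszaros} and to Huang \cite{Huang}. What makes the tower accessible is that surjections from the Iwasawa module correspond to harmonic maps into finite affine spaces with a group action. The expected number of these turns out to be a count of invariant affine Lagrangians.

We describe this correspondence in \S\ref{harmonic}, and count harmonic maps in \S\ref{er} and \S\ref{regular}. These counts are valid for any finitely generated profinite group of voltages, abelian or not. The matrix models are studied in \S\ref{matrices}, and the main theorem is proved in \S\ref{towers}. Examples are given in \S\ref{examples}.

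\section{Iwasawa modules and harmonic maps}\label{harmonic}

Let $X$ be a finite multigraph with vertex set $V$, and put $n=|V|$. Each edge, loops included, gives two directed edges $e$ and $\bar e$. We write $o(e)$ and $t(e)$ for the origin and terminus of $e$.

Let $G$ be a topologically finitely generated profinite group. A voltage assignment is a map $\alpha$ from directed edges to $G$ with $\alpha(\bar e)=\alpha(e)^{-1}$. A \emph{random} assignment is one whose values on distinct undirected edges are independent and Haar distributed. For an open normal subgroup $U$ of $G$, the cover $X_U$ has vertex set $(G/U)\times V$ and, for each $g$ and $e$, an edge from $(g,o(e))$ to $(g\alpha(e),t(e))$.

Let $\Div$ be the free left $\Z_\ell\llbracket G\rrbracket$-module on $V$, and let $\Div^0$ be the kernel of the degree map $\Div\to\Z_\ell$. The Laplacian $L$ and the Iwasawa module $J$ are defined by
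$$Lv=\sum_{o(e)=v}\bigl(v-\alpha(e)t(e)\bigr),\qquad J=\Div^0/L(\Div).$$
When the $X_U$ are connected, $J$ is the inverse limit of the $\ell$-parts of their Jacobians.

Let $M$ be a finite $\Z_\ell\llbracket G\rrbracket$-module, and give $\widehat M=\Hom(M,\R/\Z)$ the contragredient action. For a continuous cocycle $u:G\to M$, let $A=A_u$ be the set $M$ with the affine action $g\cdot x=gx+u(g)$. A \emph{stable coset} is a coset of a subgroup of $M$ that is preserved by this action. We call a map $x:V\to A$ \emph{spanning} if its image lies in no proper stable coset, and \emph{harmonic} if
$$\sum_{o(e)=v}\bigl(x(v)-\alpha(e)\cdot x(t(e))\bigr)=0\qquad\text{for all }v\in V.$$
Let $Z_A$ be the number of spanning harmonic maps.

\begin{lemma}\label{sur}
We have $|M|\cdot\#\Sur(J,M)=\sum_u Z_{A_u}$.
\end{lemma}
\begin{proof}
Fix $v_1\in V$. A pair $(u,x)$, with $x:V\to A_u$ any map, determines a module homomorphism $f:\Div^0\to M$ by $f(gv-v_1)=g\cdot x(v)-x(v_1)$. Conversely, given $f$ and $c\in M$, the unique such pair with $x(v_1)=c$ is
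$$x(v)=c+f(v-v_1),\qquad u(g)=c-gc+f(gv_1-v_1).$$
The map $f$ kills $L(\Div)$ exactly when $x$ is harmonic. The smallest stable coset containing $x(V)$ is $c+{\rm im}(f)$, so $f$ is onto exactly when $x$ is spanning.
\end{proof}

Let $\Theta(A)$ be the number of $G$-equivariant maps $\eta:A\to\widehat M$ such that
\begin{equation}\label{lagr}
\langle\eta(x)-\eta(y),x-y\rangle=0\qquad\text{for all }x,y\in A.
\end{equation}
Put $b=\eta(0)$ and $\omega=\eta-b$. Condition (\ref{lagr}) says that $\langle\omega(x),x\rangle=0$ and $\langle\omega(x),y\rangle=-\langle\omega(y),x\rangle$. In other words, $\omega$ is an alternating bilinear form. Thus $\Theta(A_u)$ counts the pairs $(b,\omega)$ where $\omega$ is a $G$-invariant alternating form and
\begin{equation}\label{equiv}
\omega(u(g))=gb-b\qquad\text{for all }g\in G.
\end{equation}
We shall see that $\Theta(A)$ is the limiting mean of $Z_A$, so we set
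$$\Psi(M)=|M|^{-1}\sum_u\Theta(A_u).$$

Our applications use $G=C\times\Gamma$, where $C$ is cyclic of order $\ell-1$ and $\Gamma\simeq\Z_\ell$ has topological generator $\gamma$. Put
$$\Lambda=\Z_\ell\llbracket\Gamma\rrbracket=\Z_\ell\llbracket T\rrbracket,\qquad T=\gamma-1,\qquad \m=(\ell,T).$$
For a character $\chi:C\to\Z_\ell^\times$ and a finite $\Lambda$-module $M$, let $\Psi_\chi(M)$ be the value of $\Psi(M)$ when $C$ acts through $\chi$. Exterior powers are taken over $\Z_\ell$.

\begin{lemma}\label{values}
We have
$$\Psi_\chi(M)=\begin{cases}
\sum_{c\in M^\Gamma}\bigl|\bigl(\wedge^2(M/\langle c\rangle)\bigr)^\Gamma\bigr|, &\text{ if }\chi=1;\\[2pt]
\bigl|(\wedge^2M)^\Gamma\bigr|, &\text{ if $\chi$ has order }2;\\[2pt]
1, &\text{ otherwise}.
\end{cases}$$
If $\Xi$ is a set of characters in which no two distinct members are inverse to each other, then $\Psi(\bigoplus_{\chi\in\Xi}M_\chi)=\prod_{\chi\in\Xi}\Psi_\chi(M_\chi)$. Finally, if $\dim M_0/\m M_0=r$, then for $s\ge0$ we have
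\begin{equation}\label{growth}
\Psi_\chi(M_0\oplus\F_\ell^s)=O_{M_0}\bigl(\ell^{rs+s(s-1)/2}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The number of $\Gamma$-invariant alternating forms on $M$ is $|(\wedge^2M)_\Gamma|=|(\wedge^2M)^\Gamma|$.

Suppose that $\chi\ne1$. Some central element of $G$ acts by a scalar that is not $1$ modulo $\ell$. Hence $H^0(G,M)$, $H^1(G,M)$ and $H^0(G,\widehat M)$ vanish. So there are $|M|$ cocycles, every $A_u$ is isomorphic to $A_0$, and $\Theta(A_0)$ is the number of $G$-invariant alternating forms. Such a form is zero unless $\chi^2=1$.

Suppose that $\chi=1$. A cocycle is determined by $u(\gamma)$, which may be any element of $M$. For a given $\omega$, the number of solutions $(u,b)$ of (\ref{equiv}) is
$$\frac{|M|^2}{|\omega(M)+T\widehat M|}=|M|\cdot|\ker\omega\cap M^\Gamma|.$$
So $\Psi_1(M)$ counts the pairs $(\omega,c)$ with $c\in\ker\omega\cap M^\Gamma$, which is the stated formula.

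For the second claim, an invariant form cannot pair distinct summands $M_\chi$. Therefore $u$, $b$, $\omega$ and condition (\ref{equiv}) all decompose along the direct sum.

An invariant alternating form on $M_0\oplus\F_\ell^s$ consists of such a form on $M_0$, a pairing between $M_0/\m M_0$ and $\F_\ell^s$, and an alternating form on $\F_\ell^s$. There are $O(\ell^{rs+s(s-1)/2})$ choices. This proves (\ref{growth}) for $\chi\neq1$, and for $\chi=1$ it bounds the terms with $c\in M_0$. There are $O(\ell^s)$ other elements $c$. Each lies in the kernel of a proportion at most $\ell^{1-s}$ of the forms, as one sees by varying the form on $\F_\ell^s$.
\end{proof}

\section{Harmonic maps on Erd\H{o}s--R\'enyi graphs}\label{er}

In this section and the next, $A$ is fixed, $a=|A|$, and $n\to\infty$. Replacing $G$ by its image in the permutations of $A$, we assume that $G$ is finite. The case $a=1$ is trivial, so we assume $a\ge2$. We write $\mathbf e(\theta)=\exp(2\pi i\theta)$.

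\begin{proposition}\label{ermoment}
Join each pair of distinct vertices independently with probability $p=p(n)$, where $np(1-p)/\log n\to\infty$, and choose random voltages. Then $\E Z_A\to\Theta(A)$.
\end{proposition}
\begin{proof}
For $z=(x,\eta)$ and $z'=(x',\eta')$ in $A\times\widehat M$, put $q(z,z')=\langle\eta-\eta',x-x'\rangle$. We detect harmonicity at a vertex $v$ by averaging over a character $\eta_v\in\widehat M$, and we put $z_v=(x_v,\eta_v)$. An edge from $v$ to $v'$ with voltage $g$ contributes the phase
$$\langle\eta_v,x_v-g\cdot x_{v'}\rangle+\langle\eta_{v'},x_{v'}-g^{-1}\cdot x_v\rangle=q(z_v,gz_{v'}).$$
Consequently,
\begin{equation}\label{spin}
\E Z_A=a^{-n}\sum_{(z_v)}\ \prod_{\{v,v'\}}W(z_v,z_{v'}),\qquad W(z,z')=1-p+p\,\E_g\mathbf e(q(z,gz')),
\end{equation}
where the sum is over the families with $(x_v)$ spanning.

Call $z$ and $z'$ compatible if $q(z,gz')=0$ for all $g$. In that case $W=1$. Otherwise $|W|\le\exp(-\beta)$, where $\beta=cp(1-p)$ and $c>0$ depends only on $A$. This follows from the identity $|1-p+p\zeta|^2=1-p(1-p)|1-\zeta|^2$ for $|\zeta|=1$.

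A \emph{clique} is a nonempty set $K$ in which any two elements, equal or not, are compatible. Then $GK$ is a clique as well. Fix $z_0\in K$. The differences $z-z_0$ with $z\in GK$ generate a subgroup $U\subseteq M\times\widehat M$ on which the quadratic form $\langle\eta,x\rangle$ vanishes. The associated bilinear form is nondegenerate, so $|K|\le|U|\le a$.

If $|K|=a$, then $K=GK=z_0+U$ and $U=U^\perp$. It follows that any element compatible with all of $K$ belongs to $K$. Moreover, the projection of $K$ to $A$ is a stable coset. It equals $A$ exactly when $K$ is the graph of an equivariant map satisfying (\ref{lagr}). So there are $\Theta(A)$ cliques of size $a$ that project onto $A$.

Fix a small $\delta<a^{-2}$. For a family $(z_v)$, let $K$ be the set of values taken at least $\delta n$ times. We split the sum in (\ref{spin}) into four parts.
\begin{enumerate}
\item If $K$ is not a clique, there are at least $\delta^2n^2/3$ incompatible pairs. These terms total at most $a^{2n}\exp(-\beta\delta^2n^2/3)=o(1)$.
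\item The number of families with $|K|<a$ is
$$O\Bigl((a-1)^n\sum_{k\le\delta a^2n}\binom nk a^{2k}\Bigr),$$
which is $o(a^n)$ if $\delta$ is small enough.
\item Suppose that $K$ is a clique of size $a$ and that $k\ge1$ vertices have values outside $K$. Each of them is incompatible with at least $\delta n$ vertices having values in $K$. These terms total $O\bigl(a^n\sum_{k\ge1}(na^2\exp(-\beta\delta n))^k\bigr)=o(a^n)$.
\item For each clique $K$ of size $a$, there remain $(1-o(1))a^n$ families with image $K$, each of weight $1$. They are spanning exactly when $K$ projects onto $A$.
\end{enumerate}
The proposition follows.
\end{proof}

\section{Harmonic maps on regular multigraphs}\label{regular}

Fix $d\ge3$ and let $dn$ be even. In the configuration model, each vertex carries $d$ half-edges, and these are paired by a uniformly random perfect matching. The resulting multigraph is simple with probability tending to $p_d=\exp((1-d^2)/4)$. Conditioned on this event, it is a uniformly random simple $d$-regular graph \cite[\S2.4]{Bollobas}. By a \emph{random $d$-regular graph} we mean either of these two models.

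For $\delta>0$, let $\mathcal E_\delta$ be the following event: for every nonempty $S\subseteq V$ with $|S|\le\delta n$, some vertex outside $S$ is joined to $S$ by exactly one edge.

\begin{lemma}\label{expansion}
Suppose that a random matching of the half-edges contains any $j\le n/K$ prescribed pairs with probability at most $(K/n)^j$. If $\delta$ is small enough in terms of $K$ and $d$, then $\Prob(\mathcal E_\delta)=1-o(1)$, uniformly in the law of the matching. This applies to the configuration model, with $K=1$.
\end{lemma}
\begin{proof}
Suppose that the condition fails for a set $S$ of size $s$ with $t$ outside neighbours. Then $t\le ds/2$. The set $S$ and its neighbours have $w=s+t$ vertices, and the number of edges they span is at least
$$ds/2+t\ge w+s/2\ge w+w/(d+2).$$
Put $j=\lceil w+w/(d+2)\rceil\le2w$. The probability that some $w$ vertices span at least $j$ edges is at most
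$$\binom nw\binom{d^2w^2}{j}(K/n)^j\le\bigl(K_1(w/n)^{1/(d+2)}\bigr)^w,$$
where $K_1$ depends only on $K$ and $d$. For small $\delta$, the sum of these bounds over $1\le w\le d\delta n$ tends to $0$.
\end{proof}

\begin{proposition}\label{regmoment}
Suppose that $\ell$ or $d$ is odd. For a random $d$-regular graph with random voltages, and for every sufficiently small $\delta>0$, we have $\Prob(\mathcal E_\delta)\to1$ and $\E(Z_A\mathbf 1_{\mathcal E_\delta})\to\Theta(A)$.
\end{proposition}
\begin{proof}
The first claim follows from Lemma \ref{expansion}. For the second, we work in the configuration model until the last step.

Call $x:V\to A$ \emph{spread} if it takes more than $\delta n$ values outside each proper stable coset. Let $x$ be harmonic, and let $S$ be the set of vertices mapped outside a given stable coset. Harmonicity at a vertex outside $S$ prevents that vertex from having exactly one edge to $S$. So, on $\mathcal E_\delta$, a harmonic map is spanning if and only if it is spread.

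\smallskip\noindent\emph{Step 1: an exact formula.}
For a half-edge $h$ at $v$, viewed as a directed edge, put $y_h=\alpha(h)\cdot x(t(h))$. The \emph{star} of $x$ at $v$ is $\sigma_v=(x(v);(y_h)_h)$. The map $x$ is harmonic exactly when all its stars lie in
$$\Omega=\Bigl\{(x;y_1,\dots,y_d)\in A^{d+1}:\sum_i(y_i-x)=0\Bigr\},\qquad|\Omega|=a^d.$$
Let $\mathcal O$ be the set of $G$-orbits on $A^2$. Exchanging the two coordinates gives an involution $O\mapsto\bar O$ of $\mathcal O$. For a family of stars $\sigma=(\sigma_v)$, the \emph{class} of a half-edge $h$ at $v$ is the orbit of $(x(v),y_h)$. Let $m(\sigma)\in\Z^{\mathcal O}$ record the number of half-edges in each class.

The family $\sigma$ is realized by the random graph and its voltages only if the matching pairs class $O$ with class $\bar O$ for every $O$. Given such a matching, an edge in class $O$ has a suitable voltage with probability $1/|O|$. Call $m$ \emph{admissible} if $m_O=m_{\bar O}$ for all $O$, and $m_O$ is even when $O=\bar O$. For admissible $m=m(\sigma)$, the probability that $\sigma$ is realized is therefore
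\begin{equation}\label{weight}
w(m)=\frac1{(dn-1)!!}\prod_{\{O\neq\bar O\}}\frac{m_O!}{|O|^{m_O}}\prod_{O=\bar O}\frac{(m_O-1)!!}{|O|^{m_O/2}},
\end{equation}
where the first product is over unordered pairs. For other $m$ we put $w(m)=0$.

Let $\pi_m$ be the $G$-invariant probability measure on $A^2$ that gives mass $m_O/dn$ to $O$. Writing $H$ for entropy, Stirling's formula gives $w(m)=n^{O(1)}\exp(-\frac{dn}2H(\pi_m))$ for admissible $m$.

\smallskip\noindent\emph{Step 2: the stars are equidistributed.}
The families $\sigma\in\Omega^V$ with a given empirical distribution $\rho$ on $\Omega$ have total weight at most $n^{O(1)}\exp(n\Phi(\rho))$, where
$$\Phi(\rho)=H(\rho)-\tfrac d2H(\pi_m).$$
Only those $\rho$ for which $\pi_m$ is symmetric contribute.

Average $\rho$ over $G$ and over the permutations of $y_1,\dots,y_d$. Let $(Y_0;Y_1,\dots,Y_d)$ have the resulting law $\bar\rho$. Then $(Y_0,Y_1)$ has law $\pi_m$, so $H(Y_0)=H(Y_1)$. Since $Y_d$ is determined by the other variables,
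$$H(\rho)\le H(\bar\rho)\le H(Y_0)+(d-1)H(Y_1\mid Y_0).$$
Hence
$$\Phi(\rho)\le-\bigl(\tfrac d2-1\bigr)\bigl(H(Y_1)-H(Y_1\mid Y_0)\bigr)\le0.$$

Suppose that $\Phi(\rho)=0$. Then $\rho=\bar\rho$, and $Y_0,\dots,Y_{d-1}$ are independent with a common law. Given $Y_0$, the variable $Y_d$ also has this law, so $H(Y_1+\dots+Y_{d-1})=H(Y_1)$. As $d\ge3$, this forces $H(Y_1+Y_2)=H(Y_1)$, which means that $Y_1+Y_2$ is independent of $Y_2$. The common law is thus invariant under translation by differences of points in its support. It is therefore uniform on a coset, and this coset is stable. If the coset is $A$, then $\rho$ is uniform on $\Omega$.

A limit of empirical distributions of spread families cannot have its first coordinate supported on a proper stable coset. By compactness, for each $\epsilon>0$, the spread families with $\rho$ at distance at least $\epsilon$ from the uniform law have exponentially small total weight.

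\smallskip\noindent\emph{Step 3: the main term is a lattice index.}
Put $m^*_O=dn|O|/a^2$. We compute the total weight of the $\sigma\in\Omega^V$ with $\|m(\sigma)-m^*\|\le\epsilon n$, for small $\epsilon$. These families are spread if $\delta\le1/4$, since a proper coset has at most $a/2$ elements.

Let $\xi\in\Z^{\mathcal O}$ count the classes of the half-edges of one uniformly random star in $\Omega$. Let $S_n$ be a sum of $n$ independent copies of $\xi$. The total weight in question is
\begin{equation}\label{central}
\sum_{\|m-m^*\|\le\epsilon n}\Prob(S_n=m)\,a^{dn}w(m).
\end{equation}
Let $\xi_0$ be the value of $\xi$ at the star $(0;0,\dots,0)$. Let $\mathcal Z\subseteq\Z^{\mathcal O}$ be the lattice of vectors with coordinate sum zero. It contains the lattice $\mathcal A$ of its admissible vectors, and the lattice $\mathcal L$ generated by the values of $\xi-\xi_0$. Since $n\xi_0$ is admissible, the sum (\ref{central}) runs over $n\xi_0+(\mathcal L\cap\mathcal A)$.

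Identify functions on $\mathcal O$ with $G$-invariant functions on $A^2$, and use the $L^2$-norm of the uniform probability measure. Let $P$ be the projection that averages over the second variable. Because $d\ge3$, the triple $(x,y_i,y_j)$ is uniform on $A^3$ for $i\ne j$. So $\E S_n=m^*$, and for $\varphi$ of mean zero we have
\begin{equation}\label{cov}
{\rm Var}\Bigl(\sum_i\varphi(x,y_i)\Bigr)=d\|\varphi\|^2+d(d-1)\|P\varphi\|^2.
\end{equation}
In particular, $\mathcal L$ has the same rank $D$ as $\mathcal Z$.

Let $I$ be the Cram\'er rate function of $\xi$. It vanishes to second order at $\E\xi$, where its Hessian is the inverse of the covariance. We use the lattice local limit theorem with large deviations \cite{Richter}. It states that, uniformly for $m\in n\xi_0+\mathcal L$ with $m/n$ in a small neighbourhood of $\E\xi$,
$$\Prob(S_n=m)=(1+o(1))\,[\mathcal Z:\mathcal L]\,(2\pi n)^{-D/2}\bigl(\det I''(m/n)\bigr)^{1/2}\exp(-nI(m/n)).$$
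Here the determinant is taken in a basis of $\mathcal Z$.

For admissible $m$, write $m=m^*(1+f)$. Then $f$ is symmetric with mean zero, so $\|Pf\|^2\le\frac12\|f\|^2$. By (\ref{cov}),
$$nI(m/n)=\tfrac{dn}2\Bigl(\|f\|^2-\bigl(1-\tfrac1d\bigr)\|Pf\|^2+O(\|f\|^3)\Bigr).$$
Let $D'$ be the number of pairs $\{O\ne\bar O\}$. Stirling's formula applied to (\ref{weight}) gives
$$a^{dn}w(m)=\bigl(c_0+O(\|f\|+1/n)\bigr)\,n^{D'/2}\exp\Bigl(\tfrac{dn}4\bigl(\|f\|^2+O(\|f\|^3)\bigr)\Bigr)$$
for a constant $c_0>0$. The quadratic terms in the two exponents add up to at most $-n\|f\|^2/4$. For small $\epsilon$, the summand in (\ref{central}) is therefore $O(n^{-(D-D')/2}\exp(-n\|f\|^2/8))$.

The rank of $\mathcal A$ is $D-D'$. So (\ref{central}) is a Riemann sum for a Gaussian integral, and by dominated convergence it tends to
$$c_1\frac{[\mathcal Z:\mathcal L]}{[\mathcal A:\mathcal L\cap\mathcal A]}=c_1[\mathcal Z:\mathcal L+\mathcal A].$$
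The constant $c_1$ depends on $\xi$ only through its mean and covariance.

To find $c_1$, repeat the computation with $\Omega'=A^{d+1}$ in place of $\Omega$. The mean and covariance are unchanged, and $\mathcal L$ is replaced by a lattice $\mathcal L'$. Every map $x:V\to A$ realizes exactly one family of stars in $\Omega'$. Hence the summand of (\ref{central}) becomes the probability that a uniformly random map $x$ has class counts $m$. These counts have mean $m^*+O(1)$ and variance $O(n)$, so the sum tends to $1$. Thus $c_1[\mathcal Z:\mathcal L'+\mathcal A]=1$.

\smallskip\noindent\emph{Step 4: computing the indices.}
A character of $\mathcal Z$ is a $G$-invariant function $\theta:A^2\to\R/\Z$, normalized by $\theta(0,0)=0$. It kills $\mathcal A$ exactly when $\theta(x,y)+\theta(y,x)=0$ for all $x,y$. It kills $\mathcal L$, respectively $\mathcal L'$, exactly when $\sum_i\theta(x,y_i)$ vanishes on $\Omega$, respectively $\Omega'$.

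In the case of $\Omega'$, the function $\theta(x,y)$ is independent of $y$, and antisymmetry gives $\theta=0$. So $c_1=1$.

In the case of $\Omega$, put $c(x)=\theta(x,x)$. Then $2c(x)=dc(x)=0$. Using stars in which at most three of the $y_i$ differ from $x$, we see that $t\mapsto\theta(x,x+t)-c(x)$ is additive. Thus
$$\theta(x,y)=c(x)+\langle\eta(x),y-x\rangle$$
for an equivariant map $\eta:A\to\widehat M$. Antisymmetry now reads
$$c(x)+c(y)=\langle\eta(x)-\eta(y),x-y\rangle.$$
Taking $y=0$ shows that $ac(x)=0$. One of $a$ and $d$ is odd, so $c=0$ and $\eta$ satisfies (\ref{lagr}). Conversely, every equivariant $\eta$ satisfying (\ref{lagr}) gives such a character. Hence $[\mathcal Z:\mathcal L+\mathcal A]=\Theta(A)$.

\smallskip\noindent\emph{Step 5: conditioning.}
We have shown that the spread families have total weight $\Theta(A)+o(1)$. All but $o(1)$ of this weight comes from families whose empirical distribution is within $o(1)$ of uniform. Fix such a family $\sigma$ and condition on its being realized. The matching is then uniform among those that pair each class $O$ with $\bar O$. All classes have size of order $n$, so Lemma \ref{expansion} applies with $K$ depending only on $A$ and $d$. Thus $\mathcal E_\delta$ has conditional probability $1-o(1)$ for small $\delta$. This proves the proposition for the configuration model.

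For simple graphs, it remains to check that the conditional probability of being simple tends to $p_d$. Two half-edges carrying $(x,y)$ and $(x',y')$ are matched with probability
$$(1+o(1))\frac{a^2}{dn}\,\Prob_g\bigl(y=g\cdot x'\text{ and }x=g\cdot y'\bigr),$$
where $g$ is uniform in $G$. For a bounded number of disjoint pairs, these probabilities multiply up to a factor $1+o(1)$. A loop or a double edge uses two half-edges at each of its vertices, and the triples $(x,y_i,y_j)$ are asymptotically uniform. So, on average over the vertices, each pair contributes a factor $1/dn$, just as in the configuration model. Overlapping loops and double edges span more edges than vertices, and their expected number is $O(1/n)$. The joint factorial moments of the numbers of loops and double edges therefore tend to those of independent Poisson variables with means $(d-1)/2$ and $(d-1)^2/4$. The probability that both numbers vanish tends to $p_d$.
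\end{proof}

\section{Random $\ell$-adic matrices}\label{matrices}

To a character $\chi$ of $C$ we attach groups $\mathcal G_g$ acting on free $\Z_\ell$-modules $H_g$, and an integer $\tau$:
$$(\mathcal G_g,H_g,\tau)=\begin{cases}
(\Sp_{2g+1}(\Z_\ell),\ \Z_\ell^{2g+1},\ 2), &\text{ if }\chi=1;\\
(\Sp_{2g}(\Z_\ell),\ \Z_\ell^{2g},\ 2), &\text{ if $\chi$ has order }2;\\
(\GL_g(\Z_\ell),\ \Z_\ell^{g},\ 1), &\text{ otherwise}.
\end{cases}$$
In the first case, $H_g=\Z_\ell^{2g}\oplus\Z_\ell v_0$ carries the standard alternating form with radical $\Z_\ell v_0$. The group $\Sp_{2g+1}(\Z_\ell)\simeq\Z_\ell^{2g}\rtimes\Sp_{2g}(\Z_\ell)$ consists of the automorphisms that fix both the form and $v_0$ (compare \cite{Proctor}).

For $B\in\mathcal G_g$, let $J(B)$ be the largest summand of $H_g$ on which $B-1$ is topologically nilpotent. It is a $\Lambda$-module, with $\gamma$ acting as $B$.

\begin{proposition}\label{matmoment}
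Let $M$ be a finite $\Lambda$-module, and let $B$ be Haar random in $\mathcal G_g$. For all large $g$, we have $\E\,\#\Sur(J(B),M)=\Psi_\chi(M)$.
\end{proposition}
\begin{proof}
We count the surjective $\Z_\ell$-linear maps $f:H_g\to M$ with $fB=\gamma f$. For a given $f$, the map $fB$ is uniform on the $\mathcal G_g$-orbit of $f$. So the expectation is the number of orbits preserved by $\gamma$. For $\GL_g$ there is a single orbit.

We use the following theorem of Dunfield and Thurston \cite[\S6]{DT}, which builds on \cite{Livingston}. For large $g$, the mapping class group orbits of surjections from a surface group of genus $g$ onto a fixed finite group correspond bijectively to the second homology of that group, through the image of the fundamental class. We have $H_2(M,\Z)=\wedge^2M$, and $\Sp_{2g}(\Z)$ is dense in $\Sp_{2g}(\Z_\ell)$. So the orbits of $\Sp_{2g}(\Z_\ell)$ correspond naturally to $\wedge^2M$, and $|(\wedge^2M)^\Gamma|$ of them are preserved.

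For $\Sp_{2g+1}$, the element $c=f(v_0)$ is an invariant of the orbit, and $f$ induces a surjection $\bar f:\Z_\ell^{2g}\to M/\langle c\rangle$. The normal subgroup $\Z_\ell^{2g}$ acts transitively on the maps $f$ with given $c$ and $\bar f$, and all these maps are onto. So the orbits correspond to pairs consisting of $c\in M$ and an element of $\wedge^2(M/\langle c\rangle)$. Now compare with Lemma \ref{values}.
\end{proof}

For $r\ge0$, put
\begin{equation}\label{prob}
p_\tau(r)=\ell^{-r}\prod_{i=1}^r(1-\ell^{-\tau i})^{-1}\prod_{i\ge0}(1-\ell^{-1-\tau i}).
\end{equation}
These numbers sum to $1$, by the identity (\ref{euler}) below. We define a random $\Lambda$-module $\mathbf J_\chi$ as follows. First choose $r$ with probability $p_\tau(r)$. Then choose $\mathbf B_\chi\in\mathcal G_r$ according to Haar measure, conditioned to be unipotent modulo $\ell$. Finally, let $\mathbf J_\chi=H_r$, with $\gamma$ acting as $\mathbf B_\chi$.

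\begin{proposition}\label{matlimit}
For every $j\ge1$, the law of $J(B)/\ell^jJ(B)$ converges to that of $\mathbf J_\chi/\ell^j\mathbf J_\chi$ as $g\to\infty$.
\end{proposition}
\begin{proof}
We adapt the computation made for $\GL_g$ in \cite{EJV}. Work modulo $\ell^j$, and consider first $\GL_g$ and $\Sp_{2g}$. By Fitting's lemma, giving $B$ amounts to giving a decomposition $U\oplus U'$, an automorphism of $U$ that is unipotent modulo $\ell$, and an automorphism of $U'$ without the eigenvalue $1$ modulo $\ell$. In the symplectic case, the decomposition is orthogonal and both automorphisms are symplectic. So, given that $U$ has the rank of $H_r$, the restriction $B|_U$ has the required law.

By Steinberg's theorem \cite{Steinberg}, the groups $\GL_r(\F_\ell)$ and $\Sp_{2r}(\F_\ell)$ have $\ell^{r^2-r}$ and $\ell^{2r^2}$ unipotent elements. In both cases the proportion of unipotent elements is $s_r=\ell^{-r}\prod_{i=1}^r(1-\ell^{-\tau i})^{-1}$. Let $t_g$ be the proportion of elements of $\mathcal G_g$ without the eigenvalue $1$ modulo $\ell$. Then $U$ has the rank of $H_r$ with probability $s_rt_{g-r}$, and so $\sum_rs_rt_{g-r}=1$. Euler's identity
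\begin{equation}\label{euler}
\sum_{r\ge0}s_rz^r=\prod_{i\ge0}(1-z\ell^{-1-\tau i})^{-1}
\end{equation}
gives $\sum_gt_gz^g=(1-z)^{-1}\prod_{i\ge0}(1-z\ell^{-1-\tau i})$. Hence $s_rt_{g-r}\to p_\tau(r)$.

A Haar random element of $\Sp_{2g+1}$ consists of a Haar random element of $\Sp_{2g}$ and an independent uniform linear form. The module $J(B)$ is the preimage of $U$, and the restriction of the linear form to $U$ is again uniform. This settles the remaining case.
\end{proof}

\section{Abelian $\ell$-towers of random multigraphs}\label{towers}

To pass from moments to distributions, we use a special case of the inversion method of Sawin and Wood \cite{SW}. We include a proof.

\begin{lemma}\label{inversion}
Let $R$ be a finite nonzero quotient of $\Lambda$, and let $\Xi$ be a set of characters of $C$. For each $n$, let $(Y_{\chi})_{\chi\in\Xi}$ be random finite $R$-modules. Suppose that
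$$\E\prod_\chi\#\Sur(Y_\chi,M_\chi)\longrightarrow\prod_\chi\Psi_\chi(M_\chi)$$
for all finite $R$-modules $M_\chi$. Then, for all finite $R$-modules $N_\chi$, the probability that $Y_\chi\simeq N_\chi$ for every $\chi$ tends to a product $\prod_\chi c(R,\chi,N_\chi)$ whose factors depend only on the indicated data.
\end{lemma}
\begin{proof}
Fix $N$ and put $r=\dim N/\m N$. For a finite $R$-module $Y$, let $b_s(Y)$ count the pairs $(f,K)$ where $f:Y\to N$ is onto and $K\subseteq\ker f$ is a submodule with $(\ker f)/K\simeq\F_\ell^s$. If $\ker f/\m\ker f$ has dimension $k$, then $f$ contributes the Gaussian binomial coefficient $\binom ks_\ell$. For $k\ge1$, Pascal's rule gives
$$\sum_{s=0}^t(-1)^s\ell^{s(s-1)/2}\binom ks_\ell=(-1)^t\ell^{t(t+1)/2}\binom{k-1}t_\ell,$$
while for $k=0$ the sum is $1$. Put $\beta_s=\ell^{s(s-1)/2}b_s$. The partial sums of $\sum_s(-1)^s\beta_s(Y)$ then lie alternately above and below the number of isomorphisms $Y\to N$. Hence
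\begin{equation}\label{bonf}
\Bigl|\#{\rm Isom}(Y,N)-\sum_{s=0}^t(-1)^s\beta_s(Y)\Bigr|\le\beta_{t+1}(Y).
\end{equation}

For $\varepsilon\in\Ext^1_R(N,\F_\ell)^s$, let $M_\varepsilon$ be the corresponding extension of $N$ by $\F_\ell^s$. As an extension it has $\ell^{rs}$ automorphisms, so
$$b_s(Y)=\frac1{\ell^{rs}|\GL_s(\F_\ell)|}\sum_\varepsilon\#\Sur(Y,M_\varepsilon).$$
In particular, $\E\beta_s(Y_\chi)$ has a limit determined by $\Psi_\chi$.

Fix a $k$-dimensional subspace of the finite space $\Ext^1_R(N,\F_\ell)$. At most $\ell^{ks}$ tuples $\varepsilon$ span it. For these, $M_\varepsilon\simeq M_0\oplus\F_\ell^{s-k}$, where $M_0$ is the extension given by a basis of the subspace. The connecting map $\Hom(\F_\ell^k,\F_\ell)\to\Ext^1_R(N,\F_\ell)$ for $M_0$ is injective, so $\dim M_0/\m M_0=r$. By (\ref{growth}), we obtain
$$\sum_\varepsilon\Psi_\chi(M_\varepsilon)=O\bigl(\ell^{rs+s(s-1)/2}\bigr),\qquad\text{and so}\qquad\lim_n\E\beta_s(Y_\chi)=O(\ell^{-s}).$$
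Now multiply the approximations (\ref{bonf}) over $\chi\in\Xi$, take expectations, and let $n\to\infty$. By hypothesis, the limit of every term factors over $\chi$. The total error is $O(\ell^{-t})$, and we conclude by letting $t\to\infty$.
\end{proof}

From now on, $G=C\times\Gamma$. Then $J=\bigoplus_\chi J_\chi$. Let $Q_\chi(T)\in\Lambda$ be the determinant of $L$ on the $\chi$-part of $\Div$. This is the power series whose values at $T=\zeta-1$, for $\zeta$ a root of unity of $\ell$-power order, give the special values of the Artin--Ihara $L$-functions of the tower (see \cite{MV3,DV}). Put $F_\chi=Q_\chi$ if $\chi\ne1$, and $F_1=Q_1/T$.

For $\chi\ne1$, the $\chi$-parts of $\Div$ and $\Div^0$ agree. For $\chi=1$, the $\chi$-part of $\Div^0$ is free on $Tv_1$ and the $v-v_1$ with $v\ne v_1$. In all cases, $J_\chi$ is the cokernel of a square matrix over $\Lambda$ with determinant $F_\chi$.

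Let $\mu_\chi$ and $\lambda_\chi$ be the invariants of $F_\chi$ given by the Weierstrass preparation theorem, with $\mu_\chi=\infty$ if $F_\chi=0$. Then $\mu_\chi=0$ exactly when $J_\chi/\ell J_\chi$ is finite. In that case, $J_\chi$ is free of rank $\lambda_\chi$ over $\Z_\ell$, and the distinguished polynomial of $F_\chi$ is the characteristic polynomial of $T$ on $J_\chi$.

The module $J_1$ belongs to the abelian $\ell$-tower defined by the $\Gamma$-components of the voltages. When this tower is connected, $\mu_1$ and $\lambda_1$ are the invariants in (\ref{iwasawa}), by \cite[Theorem 6.1]{MV3}. In the models below, the tower is connected with probability tending to $1$. Indeed, this is so for the base \cite[Chapter 7]{Bollobas}, and the voltages are a coboundary modulo $\ell$ with probability $\ell^{-b}$, where $b$ is the first Betti number of the base.

\begin{theorem}\label{main}
Let $\ell$ be a prime, and let $X$ be one of the following random graphs on $n$ vertices:
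\begin{itemize}
\item an Erd\H{o}s--R\'enyi graph with edge probability $p$, where $np(1-p)/\log n\to\infty$;
\item a random $d$-regular graph, where $d\ge3$ is fixed and $\ell$ or $d$ is odd.
\end{itemize}
Give $X$ random voltages in $C\times\Gamma$. Then, for every character $\chi$ of $C$, every $j\ge1$ and every finite $\Lambda$-module $N$,
$$\lim_{n\to\infty}\Prob(J_\chi/\ell^jJ_\chi\simeq N)=\Prob(\mathbf J_\chi/\ell^j\mathbf J_\chi\simeq N).$$
These events are asymptotically independent as $\chi$ runs through representatives of the pairs $\{\chi,\chi^{-1}\}$. Moreover, the following hold.
\begin{enumerate}
\item With probability tending to $1$, we have $\mu_\chi=0$.
\item The probability that $\lambda_1=2r+1$ tends to {\rm(\ref{splaw})}. If $\chi$ has order $2$, so does the probability that $\lambda_\chi=2r$. If $\chi$ has order greater than $2$, the probability that $\lambda_\chi=r$ tends to {\rm(\ref{ejv})}.
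\item The distinguished polynomial of $F_\chi$ converges in distribution to $\det(1+T-\mathbf B_\chi)$. Its roots are simple with probability tending to $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Xi$ be a set of representatives of the pairs $\{\chi,\chi^{-1}\}$. For Erd\H{o}s--R\'enyi graphs, Lemmas \ref{sur} and \ref{values} and Proposition \ref{ermoment} give
\begin{equation}\label{moments}
\E\prod_{\chi\in\Xi}\#\Sur(J_\chi,M_\chi)\longrightarrow\prod_{\chi\in\Xi}\Psi_\chi(M_\chi)
\end{equation}
for all finite $\Lambda$-modules $M_\chi$.

For regular graphs, note that there are only countably many spaces $A$ up to isomorphism. By a diagonal argument, there is a sequence $\delta_n\to0$ such that the conclusions of Proposition \ref{regmoment} hold with $\delta=\delta_n$ for every $A$. So (\ref{moments}) holds after conditioning on $\mathcal E_{\delta_n}$. This event has probability tending to $1$, and conditioning on it does not change limiting probabilities.

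We may assume that $\ell^jN=0$. Choose $k$ with $\m^{k-1}N=0$, and put $R=\Lambda/(\ell^j,\m^k)$. By Nakayama's lemma, a finitely generated $\Lambda$-module $Y$ satisfies $Y/\ell^jY\simeq N$ if and only if $Y\otimes R\simeq N$. Lemma \ref{inversion} applies to the modules $J_\chi\otimes R$ by (\ref{moments}). It also applies to the modules $J(B)\otimes R$, as $g\to\infty$, by Proposition \ref{matmoment}. The two limits agree, and Proposition \ref{matlimit} identifies them. Choosing one $k$ for several modules $N_\chi$ at once gives the joint statement as well.

The limiting probabilities sum to $1$ over all $N$, so the convergence holds in total variation. Taking $j=1$ gives (1) and (2), because $p_1(r)$ and $p_2(r)$ are the numbers (\ref{ejv}) and (\ref{splaw}). When $\mu_\chi=0$, the module $J_\chi/\ell^jJ_\chi$ determines the distinguished polynomial modulo $\ell^j$. This gives the convergence in (3).

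Finally, the discriminant of the characteristic polynomial is a regular function on the connected algebraic group underlying $\mathcal G_r$. It is not identically zero, as diagonal matrices show. So it is almost surely nonzero at $\mathbf B_\chi$. Having nonzero discriminant is an open condition on monic polynomials of a given degree, and the last assertion follows.
\end{proof}

\section{Examples}\label{examples}

\begin{enumerate}
\item The table gives approximate limiting probabilities for the $\lambda$-invariant of a random abelian $\ell$-tower above a large random cubic graph. The same values hold for every model in Theorem \ref{main}.
$$\begin{array}{c|cccc}
&\lambda=1&\lambda=3&\lambda=5&\lambda=7\\\hline
\ell=2&0.419&0.280&0.149&0.076\\
\ell=3&0.639&0.240&0.081&0.027\\
\ell=5&0.793&0.165&0.033&0.007
\end{array}$$
In particular, for every $\ell$, each odd value of $\lambda$ occurs with $\mu=0$ for a positive proportion of the towers above simple cubic graphs.

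\item Letting only the number of edges grow gives a different answer. Take a bouquet with $t$ loops and voltages $a_1,\dots,a_t\in\Z_\ell$. By the main theorem of \cite{MV2}, we have $\mu=0$ and $\lambda=1$ exactly when $\ell\nmid a_1^2+\dots+a_t^2$. For random voltages, the probability of this event tends to $1-1/\ell$ as $t\to\infty$. This is only the first factor of the product $\prod_{i\ge1}(1-\ell^{1-2i})$ given by (\ref{splaw}).

\item Let $\ell$ be odd, and let $X'\to X$ be the cover with group $C$. It plays the role of the $\ell$-th cyclotomic field. When $X'$ is connected, the matrix-tree theorem shows that the numbers of spanning trees satisfy
$$(\ell-1)\,\kappa(X')=\kappa(X)\prod_{\chi\ne1}Q_\chi(0).$$
Transposing the Laplacian gives $Q_\chi(0)=Q_{\chi^{-1}}(0)$, and this number is a unit exactly when $J_\chi=0$. By Theorem \ref{main}, the probability that $\kappa(X')/\kappa(X)$ is prime to $\ell$ tends to
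$$\prod_{i\ge1}(1-\ell^{1-2i})\cdot\prod_{i\ge1}(1-\ell^{-i})^{(\ell-3)/2}.$$
As $\ell\to\infty$, this tends to $\exp(-1/2)$, the density that Siegel conjectured for the regular primes.
\end{enumerate}

\end{document}
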